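\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{definition}
 \newtheorem{dfn}{Definition}[section]
 \newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
 \newtheorem{thm}[dfn]{Theorem}
 \newtheorem{lem}[dfn]{Lemma}
 \newtheorem{cor}[dfn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
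\newcommand{\CR}{\mathcal{R}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\tr}{\operatorname{tr}}

\title{The asymptotic stability of local minimizers for analytic gradient flows
without a spectral gap in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the gradient flow of an energy of Ginzburg--Landau or Landau--de Gennes type in a three-dimensional exterior domain.
The potential is real analytic and vanishes on a manifold, so the linearized operator has no spectral gap and the \L ojasiewicz--Simon inequality is not available in $L_2$.
Our purpose is to show that Simon's stability theorem nevertheless holds: every local minimizer is stable under small localized perturbations, and each perturbed solution converges to a single local minimizer at an algebraic rate.
Neither nondegeneracy nor integrability of the minimizer is assumed.
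Perturbations of order $|x|^{-\beta}$ are allowed for all $\beta>3/2$, and a counterexample shows that $\beta=3/2$ is not allowed.
The proof rests on a gradient inequality which combines convexity in the far field with analyticity in the core, and on time-weighted estimates for the resulting Lyapunov functional.
To our knowledge, this is the first stability theorem for arbitrarily degenerate minimizers in the presence of zero-energy resonances.
\end{abstract}

\section{Introduction}
The Landau--de Gennes theory describes a nematic liquid crystal by a field $\bQ$ of symmetric traceless $3\times3$ matrices (cf. \cite{DG}).
If colloidal particles are immersed in the nematic phase, the anchoring on their surfaces competes with the uniform alignment at infinity and creates defects such as the Saturn ring.
The observed configurations are modelled by local minimizers of the free energy outside the particles (cf. \cite{ABL}).
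This presupposes that local minimizers are stable under the relaxation dynamics.

We study this question for the following system, where $\Omega$ is $\R^3$ or an exterior domain in $\R^3$ with smooth boundary.
\begin{equation}\label{flow}
\left\{
\begin{aligned}
	&\pd_t u-\Delta u+\nabla_u f(x,u)=0&\quad&\text{in $\Omega$},\enskip t>0,\\
	&u=u_*&\quad&\text{on $\pd\Omega$},\enskip t>0,\\
	&u|_{t=0}=u_0&\quad&\text{in $\Omega$}.
\end{aligned}\right.
\end{equation}
Here $u=u(x,t)\in\R^m$, and $u_*$ is a given steady state.
Problem \eqref{flow} is the $L_2$-gradient flow of
\[
	E(u)=\int_\Omega\Big(\frac12|\nabla u|^2+f(x,u)\Big)\,dx,
	\quad\text{whose gradient is}\quad
	\CM(u)=-\Delta u+\nabla_uf(x,u).
\]
The function $f$ is real analytic in $u$.
For large $|x|$ it equals a potential $W(u)$ which vanishes on a manifold $\CN$.
The main example is the bulk energy
\begin{equation}\label{LdG}
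	f_B(\bQ)=-\frac a2\tr(\bQ^2)-\frac b3\tr(\bQ^3)+\frac c4(\tr(\bQ^2))^2+C_0,\qquad a\ge0,\enskip b,c>0,
\end{equation}
where $C_0$ is chosen so that $\min f_B=0$, and $\CN$ consists of the uniaxial ground states.
The directions tangent to $\CN$ are massless, and the essential spectrum of the linearized operator then begins at zero.

On compact domains the stability problem is well understood.
\L ojasiewicz \cite{L} proved the gradient inequality for analytic functions of finitely many variables.
Simon \cite{S} extended it to analytic functionals in the form
\begin{equation}\label{LS}
	|E(u)-E(u_*)|^{1-\theta}\le C\|\CM(u)\|_{L_2},\qquad \theta>0,
\end{equation}
and deduced that solutions starting near a local minimizer stay near it and converge.
The strength of this theorem is that the minimizer may be arbitrarily degenerate.
Abstract versions are given in \cite{C,FM,HJ}; they require the Hessian to be a Fredholm operator.
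If the kernel of the Hessian is tangent to a manifold of steady states, which is called the integrable case, analyticity can be replaced by a spectral gap transversal to that manifold (cf. \cite{PSZ}).
In the whole space, convergence was proved for scalar equations with a positive mass at infinity, for instance in \cite{BJP,FP,FoP}.
The mass keeps the essential spectrum away from zero.

Much less is known without a gap.
Inequality \eqref{LS} fails already for $f=0$: if $u=R^{-3/2}\psi(x/R)$, both $E(u)$ and $\|\CM(u)\|_{L_2}$ are of order $R^{-2}$.
Convergence itself may fail, as shown by Pol\'a\v cik and Yanagida \cite{PY} for a supercritical heat equation, and by Gustafson, Nakanishi, and Tsai \cite{GNT} for the harmonic map heat flow in the plane.
The positive results use additional structure.
Deruelle and Kr\"oncke \cite{DK} and Kr\"oncke and Petersen \cite{KP} proved the stability of asymptotically locally Euclidean Ricci-flat metrics under an integrability assumption.
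Dayaprema and Waldron \cite{DW} proved the convergence of the Yang--Mills flow on such spaces by means of the decay of the self-dual curvature.
The work closest to ours is that of Deruelle and Ozuch \cite{DO1,DO2}.
They established a \L ojasiewicz inequality in weighted spaces for the Ricci flow, and proved stability \emph{assuming} an inequality of the form \eqref{LS} in a weighted neighborhood.
They verified this assumption for integrable metrics in dimensions at least five.
In dimension three there is a further obstacle: a zero mode may decay like $|x|^{-1}$, so that it is a resonance and not an eigenfunction.
We know of no counterpart of Simon's stability theorem in this situation.

The present paper proves such a counterpart for \eqref{flow} and determines the critical decay rate of the perturbation.
Let us explain the method.
A Lyapunov--Schmidt reduction gives a finite-dimensional analytic family
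\[
	\Psi(\xi)=u_*+A(\xi)\phi+B(\xi),\qquad \phi=|x|^{-1}\text{ near infinity},\quad B(\xi)\in L_2(\Omega),
\]
which contains the degenerate directions.
We assign a parameter $\xi$ to each $u$ near $u_*$ and set $z=u-u_*-B(\xi)$.
Thus we subtract only the square integrable part of the degenerate motion.
In place of \eqref{LS}, we prove
\begin{equation}\label{key}
	(\CM(u),z)_{L_2}\ge c\,\CE-C\CE^\theta\|\CM(u)\|_{L_2},\qquad \CE=E(u)-E(u_*).
\end{equation}
Without its last term, \eqref{key} is a convexity inequality, and without its left-hand side, it is \eqref{LS}.
It implies that $\CH=\|z\|_{L_2}^2+\Lambda\CE^{2\theta}$ satisfies $\CH'\le-c\,\CE$ for a suitable constant $\Lambda$.
This gives $\CE=O(t^{-1})$, which just fails to give a trajectory of finite length.
We then split the space at a radius comparable to $\sqrt t$ and obtain a weighted estimate $\CH=O(t^{-\alpha})$ with $\alpha>0$.
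This improves the decay of $\CE$ and yields convergence.

Several ingredients have precedents.
The comparison of orders of vanishing along analytic arcs is classical in the theory of analytic gradients (cf. \cite{KMP}).
Energy, dissipation, and distance were combined for a nonconvex flow without a gap by Otto and Westdickenberg \cite{OW}.
The splitting is a physical-space analogue of Schonbek's Fourier splitting \cite{Sch}.
Time weights, with a separate estimate of the lower-order term which they create, were used by Barbera, Murata, and Shibata \cite{BMS} for the Q-tensor model near the isotropic state in the half-space.

The plan is as follows.
Section \ref{sec:main} contains the main theorem and the tools which we quote.
Section \ref{sec:red} constructs $\Psi$, and Section \ref{sec:ineq} proves \eqref{key}.
Section \ref{sec:weight} derives the weighted estimates.
Section \ref{sec:global} completes the proof of the main theorem, and Section \ref{sec:sharp} gives the counterexample.

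\section{Main Theorem}\label{sec:main}
\subsection{Notation}
We write $\jx=(1+|x|^2)^{1/2}$.
The norm and the inner product of $L_2(\Omega)$ are denoted by $\|\cdot\|$ and $(\cdot,\cdot)$.
The Sobolev spaces $H^1_0$ and $H^2$ are based on $L_2(\Omega)$, and we omit the domain and the target when they are clear.
The space $L_{\infty,\beta}$ has the norm $\|g\|_{\infty,\beta}=\|\jx^\beta g\|_{L_\infty}$.
The norm of an intersection is the sum of the norms.
The symbol $D^jf$ stands for the $j$-th derivative with respect to $u$.

Fix a smooth function $\eta:[0,\infty)\to[0,1]$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and put $\eta_R(x)=\eta(|x|/R)$.
The positive constants $c$ and $C$ may depend on $\Omega$, $f$, $u_*$, and the exponent $\gamma$ below, and may differ at each occurrence.

\subsection{The potential and the function spaces}
We make the following assumptions.
\begin{itemize}
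\item[(A1)] $f(x,u)=W(u)+\sum_{j=1}^Jc_j(x)F_j(u)$, where $W$ and $F_j$ are real analytic on $\R^m$ and $c_j\in C_c^\infty(\R^3)$.
\item[(A2)] $W(0)=0$ and $W\ge0$ near the origin.
Near the origin, the zero set of $W$ is an analytic submanifold $\CN$, whose tangent space at $0$ is $\sT=\ker D^2W(0)$.
\end{itemize}
Let $\sN=\sT^\perp$ and write $w=(w_\sT,w_\sN)$ for $w\in\R^m$.
Either subspace may be trivial.
The restriction $M$ of $D^2W(0)$ to $\sN$ is positive definite.
Fix $R_0\ge1$ such that $\R^3\setminus\Omega$ and the supports of the $c_j$ lie in $\{|x|<R_0\}$.

We use the spaces
\begin{align*}
	V&=\{\zeta\in L_6\mid \nabla\zeta\in L_2,\ \zeta_\sN\in L_2,\ \zeta|_{\pd\Omega}=0\},&
	\|\zeta\|_V^2&=\|\nabla\zeta\|^2+\|\zeta_\sN\|^2,\\
	Z&=\{\psi\in C^1(\overline\Omega)\mid \|\psi\|_Z<\infty,\ \psi|_{\pd\Omega}=0\},&
	\|\psi\|_Z&=\|\psi\|_{\infty,1}+\|(\nabla\psi,\psi_\sN)\|_{\infty,2}.
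\end{align*}
Then $Z\subset V$, $V\cap L_2=H^1_0$, and $C_c^\infty(\Omega)$ is dense in $V$.
For a vector $w\in\R^m$ at the point $x$, set
\[
	[w]=|w_\sN|+\jx^{-1}|w|.
\]
The inequalities of Hardy and Sobolev give
\begin{equation}\label{hardy}
	\|\jx^{-1}\zeta\|+\|\zeta\|_{L_6}\le C\|\nabla\zeta\|,\qquad \|[\zeta]\|\le C\|\zeta\|_V\qquad(\zeta\in V).
\end{equation}

\subsection{Main Theorem}
\begin{dfn}\label{def:min}
Let $u_*\in C^\infty(\overline\Omega)$ satisfy $\CM(u_*)=0$, $\nabla u_*\in L_2$, $W(u_*)\in L_1$, and $u_*(x)\to0$ as $|x|\to\infty$.
We call $u_*$ a \emph{local minimizer} if there is $r_0>0$ such that $E(u_*+\vp)\ge E(u_*)$ for all Lipschitz functions $\vp$ with bounded support, $\vp|_{\pd\Omega}=0$, and $\|\vp\|_{L_\infty}+\|\nabla\vp\|\le r_0$.
\end{dfn}

Our main result is the following.
\begin{thm}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}.
Let $u_*$ be a local minimizer, and let $\gamma>0$.
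Then there are $\ve_0,\sigma,C>0$ with the following property.
If
\[
	\CI:=\|\jx^\gamma(u_0-u_*)\|+\|u_0-u_*\|_{L_\infty}\le\ve_0,
\]
then \eqref{flow} has a unique global bounded solution $u$, and
\begin{equation}\label{stab}
	\sup_{t\ge0}\|u(t)-u_*\|_{L_2\cap L_\infty}\le C\CI^\sigma.
\end{equation}
Moreover, there is a local minimizer $u_\infty\in u_*+H^1_0$ with $E(u_\infty)=E(u_*)$ such that, for $t\ge1$,
\begin{gather}
	\|u(t)-u_\infty\|_{H^1\cap L_\infty}+\int_t^\infty\|\pd_tu(\tau)\|\,d\tau\le C\CI^\sigma t^{-\sigma},\label{rate}\\
	0\le E(u(t))-E(u_*)\le C\CI^{2\sigma}t^{-1-2\sigma}.\label{erate}
\end{gather}
\end{thm}

The theorem applies if $|u_0-u_*|\le\ve\jx^{-\beta}$ with $\beta>3/2$ and $\ve$ small.
The next result shows that the number $3/2$ is optimal.

\begin{thm}\label{thm:sharp}
Let $\Omega=\R^3$ and $m=2$.
There are a function $f$, polynomial in $u$ and satisfying {\rm(A1)} and {\rm(A2)}, and a local minimizer $u_*$ with the following property.
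For every $\ve>0$, the solution of \eqref{flow} with $u_0=u_*+(\ve\jx^{-3/2},0)$ is global and bounded, and
\[
	\limsup_{t\to\infty}\ \sup_{|x|\le1}|u(x,t)-u_*(x)|\ge1.
\]
\end{thm}

\begin{cor}\label{cor:LdG}
Let $f_B$ be given by \eqref{LdG}, and let $f_B(\bQ_\infty)=0$.
Let $\bQ_*$ be a smooth finite-energy local minimizer of $\int_\Omega(\frac12|\nabla\bQ|^2+f_B(\bQ))\,dx$ with Dirichlet data on $\pd\Omega$ and with the limit $\bQ_\infty$ at infinity.
Then the conclusions of Theorem \ref{thm:main} hold for $\bQ_*$ and the Landau--de Gennes gradient flow.
\end{cor}
Indeed, put $u=\bQ-\bQ_\infty$ and $W(u)=f_B(\bQ_\infty+u)$.
The zero set of $f_B$ is the orbit of $\bQ_\infty$ under rotations, and $f_B$ is bounded below by a positive multiple of the squared distance to it \cite[Section 2]{ABL}.
Hence (A2) holds.
The existence of a global minimizer outside a spherical particle is proved in the same section of \cite{ABL}.

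\begin{remark}
\begin{enumerate}
\item
The kernel of the Hessian at $u_*$ may contain both eigenfunctions and resonances, and the set of minimizers may be singular.
In particular, Corollary \ref{cor:LdG} requires no information on the defect structure of $\bQ_*$.
\item
The perturbation in Theorem \ref{thm:sharp} is small in $W^{1,p}$ for all $p>2$, and its gradient is small in $L_2$.
Thus Simon's theorem is false in the energy topology, and Theorem \ref{thm:main} is false for all $\gamma<0$.
We do not decide the case $\gamma=0$.
\item
The exponent $\sigma$ comes from the \L ojasiewicz inequality and is not explicit.
We treat neither the coupling with a fluid flow nor the geometric flows mentioned in the introduction.
\end{enumerate}
\end{remark}

\subsection{Preliminary}
First, we recall some facts on globally subanalytic sets (cf. \cite{BiM,DM}).
They include the semialgebraic sets and the graphs over closed balls of functions analytic near these balls.
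They are preserved by finite Boolean operations, products, and projections.
A function is globally subanalytic if its graph is.

\begin{thm}[\cite{BiM,DM}]\label{thm:sub}
\begin{enumerate}
\item[\rm(1)] If $S\subset\R^n$ is globally subanalytic and $y_0\in\overline S\setminus S$, there is an analytic curve $y:(-1,1)\to\R^n$ with $y(0)=y_0$ and $y(\tau)\in S$ for $0<\tau<1$.
\item[\rm(2)] If $\omega:(0,1)\to\R$ is globally subanalytic and $\omega(r)\to0$ as $r\to0$, then $\omega(r)=O(r^\kappa)$ as $r\to0$ for some $\kappa>0$.
\end{enumerate}
\end{thm}

Second, we record estimates for the elliptic problem at infinity.
Set
\[
	Y=L_{\infty,4}(\Omega;\sT)\times L_{\infty,7/2}(\Omega;\sN),\qquad \CL_0(s,n)=(-\Delta s,-\Delta n+Mn).
\]
\begin{lem}\label{lem:lin}
For $g\in Y$, the equation $\CL_0(s,n)=g$ has a unique solution in $\bigcap_{q<\infty}W^{2,q}_{\rm loc}(\overline\Omega)$ which vanishes on $\pd\Omega$ and at infinity.
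It satisfies
\[
	\|s\|_{\infty,1}+\|\nabla s\|_{\infty,2}+\|(n,\nabla n)\|_{\infty,7/2}\le C\|g\|_Y.
\]
There is a bounded linear map $\mathsf a:Y\to\sT$ such that $|s(x)-\mathsf a(g)|x|^{-1}|\le C|x|^{-7/4}\|g\|_Y$ for $|x|\ge R_0$.
\end{lem}
\begin{proof}
Diagonalize $M$.
The Dirichlet Green functions are bounded by those of $\R^3$, which gives existence and the bounds for $s$ and $n$.
Uniqueness follows from the maximum principle.
The gradient bounds follow from local elliptic estimates, used on balls of radius comparable to $|x|$ for $s$ and to $1$ for $n$.
Finally, $\eta_{R_0}s$ is the Newtonian potential of $g_1=-\Delta(\eta_{R_0}s)\in L_{\infty,4}(\R^3)$.
This potential equals $(4\pi|x|)^{-1}\int g_1\,dy+O(|x|^{-2}\log|x|)$ for large $|x|$.
\end{proof}
Let $X$ be the space of these solutions, with the norm $\|\CL_0(s,n)\|_Y$.
Bounded subsets of $X$ are precompact in $C^1_{\rm loc}(\overline\Omega)$.

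Finally, we recall the local theory for $v=u-u_*$, which solves
\begin{equation}\label{eq:v}
	\pd_tv-\Delta v+g(x,v)=0,\quad v|_{\pd\Omega}=0,\qquad g(x,v)=\nabla_uf(x,u_*+v)-\nabla_uf(x,u_*).
\end{equation}
Here $g(x,0)=0$, and $g$ has a Lipschitz constant $L$ on $\{|v|\le1\}$, uniformly in $x$.
The next lemma follows in the usual way from Duhamel's formula and the analyticity of the heat semigroup.
In it, $e^{\tau\Delta}$ is the heat semigroup of $\R^3$, and functions are extended by zero.

\begin{lem}\label{lem:local}
For $v(0)\in L_2\cap L_\infty$, problem \eqref{eq:v} has a unique maximal mild solution on an interval $[0,T_*)$, bounded on compact subintervals.
It satisfies
\[
	v\in C([0,T_*),L_2)\cap C^1((0,T_*),L_2)\cap C((0,T_*),H^2\cap H^1_0),
\]
and it is unbounded if $T_*<\infty$.
If $w$ is the difference of two solutions which are bounded by $1$ on $[t,t+\tau]$, then $|w(t+\tau)|\le e^{L\tau}e^{\tau\Delta}|w(t)|$.
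For $\tau=1$ we also have
\begin{equation}\label{smooth}
	\|w(t+1)\|_{H^1\cap L_\infty}\le C\|w(t)\|.
\end{equation}
\end{lem}

\section{Finite-dimensional reduction}\label{sec:red}
From now until the end of Section \ref{sec:global}, $u_*$ is a local minimizer.
Whenever the integrals converge, we write
\begin{align*}
	\langle\CM(u),\psi\rangle&=\int_\Omega\big(\nabla u:\nabla\psi+\nabla_uf(x,u)\cdot\psi\big)\,dx,\\
	\CQ_u(\zeta,\psi)&=\int_\Omega\big(\nabla\zeta:\nabla\psi+D^2f(x,u)(\zeta,\psi)\big)\,dx.
\end{align*}
The goal of this section is the following theorem.

\begin{thm}\label{thm:red}
There are $\omega_1,\dots,\omega_k\in C_c^\infty(\Omega;\R^m)$, $R_2\ge R_0$, $r_1>0$, and maps
\[
	A(\xi)\in\sT,\qquad B(\xi)\in Z\cap L_{\infty,7/4},\qquad G(\xi)\in\R,
\]
which are analytic near $\{\xi\in\R^k\mid|\xi|\le r_1\}$ and vanish at $\xi=0$, with the following properties.
Set
\[
	\ell(\zeta)=\Big(\int_\Omega\omega_j\cdot\zeta\,dx\Big)_{j=1}^k,\qquad \phi=\frac{\eta_{R_2}}{|x|},\qquad
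	\Psi=\Psi(\xi)=u_*+A(\xi)\phi+B(\xi).
\]
Then the supports of the $\omega_j$ lie in $\{|x|<R_2\}$, and for $|\xi|\le r_1$ and $\zeta,\psi\in V$,
\begin{enumerate}
\item[\rm(1)] $\|\Psi-u_*\|_Z\le1$, $\ell(\Psi-u_*)=\xi$, and $G(\xi)=E(\Psi)-E(u_*)\ge0$;
\item[\rm(2)] $\langle\CM(\Psi),\psi\rangle=\nabla G(\xi)\cdot\ell(\psi)$ and $|\CQ_\Psi(\zeta,\psi)|\le C\|\zeta\|_V\|\psi\|_V$;
\item[\rm(3)] if $\ell(\zeta)=0$, then $\CQ_\Psi(\zeta,\zeta)\ge c\|\zeta\|_V^2$ and $\CQ_\Psi(\zeta,\pd_{\xi_j}\Psi)=0$.
\end{enumerate}
\end{thm}

Near the origin, $\CN$ is the graph $u_\sN=h(u_\sT)$ of an analytic map with $h(0)=0$ and $Dh(0)=0$.
For small $u$ we use the coordinates $s=u_\sT$ and $n=u_\sN-h(u_\sT)$.
Since $\nabla W=0$ on $\CN$, there are analytic matrix functions $\sP$ and $\sM$ such that
\[
	\nabla W(u)=(\sP(s,n)n,\sM(s,n)n),\qquad\sP(0,0)=0,\quad\sM(0,0)=M.
\]
Hence, where $|x|>R_0$ and $u$ is small,
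\begin{equation}\label{far}
\begin{aligned}
	\CM(u)_\sT&=-\Delta s+\sP(s,n)n,\\
	\CM(u)_\sN&=-\Delta n+\sM(s,n)n-Dh(s)\Delta s-\sum_{i=1}^3D^2h(s)(\pd_is,\pd_is).
\end{aligned}
\end{equation}

\subsection{Decay of the steady state}
Let $(s_*,n_*)$ be the coordinates of $u_*$ for large $|x|$.
Far-field estimates for nematic colloids have been studied in \cite{ABL,ABLV,FF}.
We prove the version which we need.

\begin{lem}\label{lem:decay}
As $|x|\to\infty$,
\[
	s_*=O(|x|^{-1}),\quad\nabla s_*=O(|x|^{-2}),\quad\Delta s_*=O(|x|^{-5}),\quad |n_*|+|\Delta n_*|=O(|x|^{-4}).
\]
In particular, $u_*\in L_{\infty,1}$ and $(u_*)_\sN\in L_{\infty,2}$.
\end{lem}
\begin{proof}
Since $u_*$ and $\Delta u_*$ tend to zero at infinity, so does $\nabla u_*$.
For large $R$, put
\[
	\tilde s=\eta_Rs_*,\quad\tilde n=\eta_Rn_*,\quad d=|\nabla\tilde s|,\quad d_R=|\nabla s_*|1_{\{|x|>R\}}.
\]
Then $\|d_R\|_{L_2\cap L_\infty}\to0$ as $R\to\infty$.
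By \eqref{far} and Kato's inequality,
\[
	(-\Delta+\nu^2)|\tilde n|\le Cd_Rd+C_R1_{\{|x|<2R\}},\qquad|\Delta\tilde s|\le C|\tilde n|+C_R1_{\{|x|<2R\}}
\]
in $\R^3$, where $\nu>0$ and $C$ do not depend on $R$.
Let $\Gamma=e^{-\nu|x|}/(4\pi|x|)$.
Since $\tilde n$ and $\tilde s$ vanish at infinity,
\begin{equation}\label{conv}
	|\tilde n|\le C\,\Gamma*(d_Rd)+C_Re^{-\nu|x|},\qquad d\le C|x|^{-2}*|\tilde n|+C_R\jx^{-2}.
\end{equation}
For $l\ge1$, let $\rho_l=\min\{\jx,l\}^2$ and $K_l=\|\rho_ld\|_{L_\infty}<\infty$.
We have
\begin{equation}\label{peetre}
	\rho_l(x)\le2\rho_l(y)\big(1+|x-y|^2\langle y\rangle^{-2}\big).
\end{equation}
Thus the first inequality in \eqref{conv} gives
\[
	|\tilde n|\le CK_l\rho_l^{-1}U+C_Re^{-\nu|x|},\qquad U=(\jx^2\Gamma)*d_R,\qquad
	\|U\|_{L_2\cap L_\infty}\le C\|d_R\|_{L_2\cap L_\infty}.
\]
Insert this into the second inequality and use \eqref{peetre} again.
Since $|x|^{-2}\in L_1+L_2$,
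\[
	K_l\le CK_l\sup_x\int_{\R^3}\big(|x-y|^{-2}+\langle y\rangle^{-2}\big)U(y)\,dy+C_R
	\le C\|d_R\|_{L_2\cap L_\infty}K_l+C_R,
\]
with constants independent of $l$.
Fixing $R$ large and letting $l\to\infty$, we obtain $d=O(|x|^{-2})$.
Integration along rays gives $s_*=O(|x|^{-1})$, and \eqref{conv} gives $n_*=O(|x|^{-4})$.
The bounds for the Laplacians follow from \eqref{far}.
\end{proof}

Fix $R_1\ge R_0$ so large that, on $\{|x|\ge R_1\}$, the values of $u_*$ lie in a compact subset of the coordinate neighborhood and $D^2W(s_*,h(s_*))$ is uniformly positive definite on $\sN$.

\subsection{Estimates of the second variation}
Since $W(s,0)=O(|h(s)|^2)=O(|s|^4)$, the form $D^3W(0)$ vanishes on $\sT\times\sT\times\sT$.
The $c_j$ have compact support.
Therefore, for $|u|\le\|u_*\|_{L_\infty}+1$,
\begin{equation}\label{D3}
\begin{aligned}
	|D^3f(x,u)(w_1,w_2,w_3)|\le C\big(&[w_1]|w_2||w_3|+|w_1|[w_2]|w_3|\\
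	&+|w_1||w_2|[w_3]+|u||w_1||w_2||w_3|\big).
\end{aligned}
\end{equation}
Let $u=u_*+\psi$ with $\|\psi\|_Z\le1$.
By Lemma \ref{lem:decay}, $|u|\le C\jx^{-1}$ and $[u]\le C\jx^{-2}$.
Integrating \eqref{D3} along the segment from $0$ to $u$, we obtain successively
\begin{gather}
	|D^2f(x,u)(w_1,w_2)-M(w_1)_\sN\cdot(w_2)_\sN|\le C\jx^{-1}\big([w_1]|w_2|+|w_1|[w_2]\big),\label{D2}\\
	|\nabla_uf(x,u)\cdot w|\le C\jx^{-2}[w],\qquad|f(x,u)|\le C\jx^{-4}.\label{D1}
\end{gather}
In view of \eqref{hardy}, $\CM(u)$ and $\CQ_u$ are bounded on $V$, uniformly in $\psi$.
The energy is $C^1$ on the unit ball of $u_*+Z$, and it is Lipschitz continuous there with respect to $\|\cdot\|_V$.
Integrating \eqref{D3} from $u_*$ to $u$ also gives
\begin{equation}\label{Qcont}
	|\CQ_u(\zeta_1,\zeta_2)-\CQ_{u_*}(\zeta_1,\zeta_2)|\le C\|\psi\|_Z\|\zeta_1\|_V\|\zeta_2\|_V.
\end{equation}

\begin{lem}\label{lem:coer}
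There are linearly independent $\omega_1,\dots,\omega_k\in C_c^\infty(\Omega;\R^m)$ such that
$\CQ_{u_*}(\zeta,\zeta)\ge c\|\zeta\|_V^2$ for all $\zeta\in V$ with $\ell(\zeta)=0$.
\end{lem}
\begin{proof}
For $|x|\ge R_1$, put $\hat\zeta=\zeta_\sN-Dh(s_*)\zeta_\sT$.
The Hessian of $W$ at $(s_*,h(s_*))\in\CN$ annihilates the tangent vector $(\zeta_\sT,Dh(s_*)\zeta_\sT)$.
It differs from $D^2W(u_*)$ by $O(|n_*|)$.
Hence
\[
	D^2W(u_*)(\zeta,\zeta)\ge c|\hat\zeta|^2-C|x|^{-4}|\zeta|^2.
\]
Since $|\zeta_\sN|\le|\hat\zeta|+C|x|^{-1}|\zeta|$, it follows from \eqref{hardy} that
\begin{equation}\label{garding}
	\|\zeta\|_V^2\le C\CQ_{u_*}(\zeta,\zeta)+C\|\jx^{-2}\zeta\|^2.
\end{equation}
Choose a linearly independent sequence $\omega_j\in C_c^\infty(\Omega;\R^m)$ which separates locally integrable functions.
If the assertion fails for every $k$, there are $\zeta_k$ with $\|\zeta_k\|_V=1$, $\CQ_{u_*}(\zeta_k,\zeta_k)\le1/k$, and $\int\omega_j\cdot\zeta_k\,dx=0$ for $j\le k$.
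Then $\zeta_k\to0$ weakly in $V$.
By \eqref{hardy} and Rellich's theorem, $\|\jx^{-2}\zeta_k\|\to0$, which contradicts \eqref{garding}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}
Take the $\omega_j$ from Lemma \ref{lem:coer}, and choose $R_2\ge2R_1$ so that their supports lie in $\{|x|<R_2\}$.
For small $(s,n)\in X$, define
\[
	\Theta(s,n)=u_*+\big(s,\ n+\eta_{R_1}(h(s_*+s)-h(s_*))\big).
\]
By Lemmas \ref{lem:lin} and \ref{lem:decay}, $\Theta-u_*$ is analytic with values in $Z$.
For $|x|\ge2R_1$, the coordinates of $\Theta(s,n)$ are $(s_*+s,n_*+n)$.
Thus \eqref{far} shows that $\CM\circ\Theta$ is analytic from a neighborhood of $0\in X$ into $Y$.
Its derivative at $0$ is $\CL_1+\CK$, where
\[
	\CL_1(s,n)=\CL_0(s,n)-(0,\eta_{R_1}Dh(s_*)\Delta s)
\]
and $\CK$ is a first-order operator with locally bounded coefficients.
The operator $\CL_1:X\to Y$ is an isomorphism because it is triangular.
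By \eqref{far} and the same lemmas, $\CK$ is bounded from $X$ into $L_{\infty,9/2}\times L_{\infty,4}$.
Both weights are stronger than those of $Y$, so $\CK:X\to Y$ is compact.

Consider the analytic map
\[
	X\times\R^k\ni(s,n,\mu)\longmapsto\Big(\CM(\Theta(s,n))-\sum_{j=1}^k\mu_j\omega_j,\ \ell(\Theta(s,n)-u_*)\Big)\in Y\times\R^k.
\]
Its derivative at $0$ is a Fredholm operator of index zero.
If $(s,n,\mu)$ lies in the kernel, then $\zeta=(s,n+\eta_{R_1}Dh(s_*)s)\in V$ satisfies $\ell(\zeta)=0$ and $\CQ_{u_*}(\zeta,\psi)=\mu\cdot\ell(\psi)$ for all $\psi\in V$.
Lemma \ref{lem:coer} gives $\zeta=0$, and hence $(s,n,\mu)=0$.
By the analytic inverse function theorem, the point $(0,\xi)$ has a preimage $(s(\xi),n(\xi),\mu(\xi))$ which is analytic for small $\xi$.
Set
\[
	\Psi(\xi)=\Theta(s(\xi),n(\xi)),\qquad A(\xi)=\mathsf a\big(\CL_0(s(\xi),n(\xi))\big),\qquad B(\xi)=\Psi(\xi)-u_*-A(\xi)\phi.
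\]
By Lemma \ref{lem:lin}, $B$ is analytic with values in $Z\cap L_{\infty,7/4}$.
By construction and density,
\begin{equation}\label{Mpsi}
	\ell(\Psi-u_*)=\xi,\qquad\langle\CM(\Psi),\psi\rangle=\mu(\xi)\cdot\ell(\psi)\quad(\psi\in V).
\end{equation}

Let $G(\xi)=E(\Psi(\xi))-E(u_*)$.
By \eqref{Mpsi}, $\pd_{\xi_j}G=\mu\cdot\ell(\pd_{\xi_j}\Psi)=\mu_j$.
Thus $G$ is analytic and (2) holds.
Differentiation of \eqref{Mpsi} gives $\CQ_\Psi(\pd_{\xi_j}\Psi,\psi)=\pd_{\xi_j}\mu\cdot\ell(\psi)$.
Together with Lemma \ref{lem:coer} and \eqref{Qcont}, this proves (3) for small $r_1$.

Finally, $\vp_R=(1-\eta_R)(\Psi-u_*)$ satisfies $\|\vp_R\|_Z\le C|\xi|$ and tends to $\Psi-u_*$ in $V$ as $R\to\infty$.
If $r_1$ is small, $\vp_R$ is admissible in Definition \ref{def:min}.
Hence $G(\xi)=\lim_{R\to\infty}E(u_*+\vp_R)-E(u_*)\ge0$.
\qed

\section{Gradient inequality}\label{sec:ineq}
In this section, $u=u_*+v$, where
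\begin{equation}\label{small}
	v\in H^2\cap H^1_0,\qquad\|v\|_{H^1\cap L_\infty}\le\delta,
\end{equation}
and $\delta\in(0,1)$ is small.
We set
\begin{equation}\label{decomp}
	\xi=\ell(v),\qquad\zeta=u-\Psi(\xi),\qquad z=v-B(\xi)=\zeta+A(\xi)\phi,
\end{equation}
and
\[
	\CE=E(u)-E(u_*),\qquad\CD=\|\CM(u)\|.
\]
We write $A$ and $G$ for $A(\xi)$ and $G(\xi)$.
Note that $\CM(u)=-\Delta v+g(x,v)\in L_2$, $z\in H^1_0$, $\zeta\in V$, and $\ell(\zeta)=0$.
Moreover,
\begin{equation}\label{sizes}
	|\xi|+|A|+\|z\|_{H^1}+\|\zeta\|_V\le C\|v\|_{H^1}\le C\delta.
\end{equation}
The function $\zeta$ need not belong to $L_2$.
We now state the central estimate of the paper.

\begin{thm}\label{thm:ineq}
There are $\delta,c,C>0$ and $\theta\in(0,1/24]$ such that \eqref{small} implies $0\le\CE\le C\|v\|_{H^1}^2$ and
\begin{align}
	(\CM(u),z)&\ge c\,\CE-C\CE^\theta\CD,\label{main ineq}\\
	|(z,\pd_{\xi_j}B(\xi))|&\le C\CE^\theta\qquad(j=1,\dots,k),\label{cross}\\
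	\|z\|^2&\le CR^2\CE+C\|z\|_{L_2(|x|>2R)}^2\qquad(R\ge2R_2).\label{poincare}
\end{align}
\end{thm}

\subsection{An inequality in finite dimensions}
The reduced gradient $\nabla G$ will be split into a part $p$ carried by the far field and a remainder $q$.
The next lemma says that $p\cdot A$ dominates $G$ up to a small error.

\begin{lem}\label{lem:finite}
There are $C,\kappa>0$ with the following property.
If $|\xi|\le r_1$, $p\in\sT$, $|p|\le1$, and $q_j=\pd_{\xi_j}G-p\cdot\pd_{\xi_j}A$ for $j=1,\dots,k$, then
\[
	G-p\cdot A\le C(G+|A|^4)^\kappa\big(G+|p||A|+|q|\big).
\]
\end{lem}
\begin{proof}
Put $\rho=G+|A|^4$ and $S=G+|p||A|+|q|$.
Define $\vartheta(\xi,p)=(G-p\cdot A)_+/S$ if $S>0$, and $\vartheta=0$ otherwise.
Then $0\le\vartheta\le1$, and $\vartheta=0$ where $\rho=0$.
The functions $\vartheta$ and $\omega(r)=\sup\{\vartheta\mid\rho\le r\}$ are globally subanalytic.
By Theorem \ref{thm:sub}\,(2), it suffices to show that $\omega(r)\to0$ as $r\to0$.

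Suppose not.
Then, for some $\vartheta_0>0$, the closure of $\{\vartheta\ge\vartheta_0\}$ contains a point with $\rho=0$.
Theorem \ref{thm:sub}\,(1) gives an analytic curve $(\xi(\tau),p(\tau))$ such that $G=0$ and $A=0$ at $\tau=0$, and $\vartheta\ge\vartheta_0$ for $\tau>0$.
Let $i,j\in\{1,2,\dots,\infty\}$ be the orders of vanishing of $G$ and $A$ along the curve.
They are not both infinite, because $\vartheta>0$.
The definition of $q$ gives
\begin{equation}\label{arc}
	\tau\frac{dG}{d\tau}=p\cdot\tau\frac{dA}{d\tau}+O(\tau)|q|.
\end{equation}

If $j\le i$, then $j$ is finite and $\tau\,dA/d\tau=jA+O(\tau)|A|$.
Since $G\ge0$, we also have $\tau\,dG/d\tau\ge jG-C\tau G$.
Hence \eqref{arc} yields $G-p\cdot A\le C\tau S$.

If $j>i$, then $i$ is finite and $|A|+|\tau\,dA/d\tau|\le C\tau G$.
Since $|p|\le1$, \eqref{arc} yields $G\le C\tau(G+|q|)$.
Again $G-p\cdot A\le C\tau S$.

In both cases $\vartheta\to0$ as $\tau\to0$, which is a contradiction.
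\end{proof}

\subsection{Estimates of the remainder}
Since $|\zeta|\le|z|+C|A|\jx^{-1}$, \eqref{hardy} and \eqref{sizes} give
\begin{equation}\label{mult}
	\big\||\zeta||\psi|\big\|\le\|z\|_{L_3}\|\psi\|_{L_6}+C|A|\|\jx^{-1}\psi\|\le C\delta\|\psi\|_V\qquad(\psi\in V).
\end{equation}
For $0\le\tau\le1$, the function $u_\tau=\Psi+\tau\zeta$ satisfies $|u_\tau|\le\|u_*\|_{L_\infty}+1$ and $|u_\tau|\le C\jx^{-1}+|\zeta|$.
Thus \eqref{D3} implies
\[
	|D^3f(x,u_\tau)(\zeta,\zeta,\psi)|\le C\big([\zeta]|\zeta||\psi|+|\zeta|^2[\psi]+|\zeta|^3|\psi|\big).
\]
By Taylor's formula and Theorem \ref{thm:red}\,(2),
\begin{equation}\label{expand}
	\langle\CM(u),\psi\rangle=\nabla G\cdot\ell(\psi)+\CQ_\Psi(\zeta,\psi)+\CR(\psi)\qquad(\psi\in V),
\end{equation}
where $\CR(\psi)=\int_0^1(1-\tau)\int_\Omega D^3f(x,u_\tau)(\zeta,\zeta,\psi)\,dx\,d\tau$.
The Cauchy--Schwarz inequality, \eqref{hardy}, and \eqref{mult} give
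\begin{equation}\label{R}
	|\CR(\psi)|\le C\delta\|\zeta\|_V\|\psi\|_V\quad(\psi\in V),\qquad
	|\CR(\psi)|\le C\|\zeta\|_V^2\|\psi\|_Z\quad(\psi\in Z).
\end{equation}
For the second bound we used $|\zeta||\psi|\le[\zeta]\|\psi\|_Z$ and $|\zeta|^2[\psi]\le C[\zeta]^2\|\psi\|_Z$.
In the same way, since $\ell(\zeta)=0$,
\[
	\CE=G+\tfrac12\CQ_\Psi(\zeta,\zeta)+O(\delta\|\zeta\|_V^2).
\]
For small $\delta$, Theorem \ref{thm:red}\,(2) and (3) now imply
\begin{equation}\label{energy}
	G+c\|\zeta\|_V^2\le\CE\le G+C\|\zeta\|_V^2,\qquad\langle\CM(u),\zeta\rangle\ge c\|\zeta\|_V^2.
\end{equation}

\subsection{Estimates of the far field}
Define $p\in\sT$ by
\[
	p\cdot e=\langle\CM(u),\phi e\rangle\qquad(e\in\sT),
\]
and define $q$ as in Lemma \ref{lem:finite}.

\begin{lem}\label{lem:pq}
For small $\delta$, we have $|p|\le1$,
\begin{equation}\label{pq}
	|A|^2\le C\|\zeta\|_V,\qquad|p||A|+|q|\le C(\CD+\|\zeta\|_V^2),
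\end{equation}
and, for $R\ge2R_2$,
\begin{equation}\label{A}
	R^{1/2}|A|\le C\|z\|_{L_2(R<|x|<2R)}+CR\|\zeta\|_V.
\end{equation}
\end{lem}
\begin{proof}
If $\psi\in V$ vanishes on $\{|x|<R_2\}$, then $\ell(\psi)=0$.
By \eqref{expand} and \eqref{R},
\begin{equation}\label{outer}
	|\langle\CM(u),\psi\rangle|\le C\|\zeta\|_V\|\psi\|_V.
\end{equation}
In particular, $|p|\le C\delta\le1$.
Let $e\in\sT$ be a unit vector and $R\ge2R_2$.
Then $\|(1-\eta_R)\phi e\|\le CR^{1/2}$ and $\|\eta_R\phi e\|_V\le CR^{-1/2}$.
Using the $L_2$ pairing for the first piece and \eqref{outer} for the second, we obtain
\begin{equation}\label{p}
	|p|\le C\big(R^{1/2}\CD+R^{-1/2}\|\zeta\|_V\big).
\end{equation}
Taking the $L_2$-norm of $A\phi=z-\zeta$ on $\{R<|x|<2R\}$ and using \eqref{hardy}, we obtain \eqref{A}.

If $\zeta=0$, then $A=0$, because $z\in L_2$ and $\phi\notin L_2$.
Otherwise, choose $R=2R_2+\|\zeta\|_V^{-1}$.
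Then \eqref{A} and \eqref{sizes} give $|A|\le CR^{-1/2}\le C\|\zeta\|_V^{1/2}$.
Together with \eqref{p}, this gives $|p||A|\le C(\CD+\|\zeta\|_V^2)$.

Finally, take $\psi=\pd_{\xi_j}\Psi=(\pd_{\xi_j}A)\phi+\pd_{\xi_j}B$ in \eqref{expand}.
By Theorem \ref{thm:red}\,(1) and (3),
\[
	p\cdot\pd_{\xi_j}A+(\CM(u),\pd_{\xi_j}B)=\pd_{\xi_j}G+\CR(\pd_{\xi_j}\Psi).
\]
Since $\pd_{\xi_j}B$ is bounded in $L_2$, the second bound in \eqref{R} yields $|q|\le C(\CD+\|\zeta\|_V^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ineq}}
Since $G\ge0=G(0)$, we have $G\le C|\xi|^2$.
Thus $0\le\CE\le C\|v\|_{H^1}^2$ by \eqref{energy} and \eqref{sizes}, and we may assume $\CE\le1$.
By \eqref{pq} and \eqref{energy}, $G+|A|^4\le C\CE$.
Therefore \eqref{decomp}, \eqref{energy}, and Lemmas \ref{lem:finite} and \ref{lem:pq} give
\[
	(\CM(u),z)=\langle\CM(u),\zeta\rangle+p\cdot A
	\ge c\|\zeta\|_V^2+G-C\CE^\kappa\big(G+\|\zeta\|_V^2+\CD\big).
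\]
If $\delta$ is small, then $\CE^\kappa$ is small, and we obtain \eqref{main ineq} with $\theta=\min\{\kappa,1/24\}$.

Next, $L_{\infty,7/4}\subset L_{9/5}$, and $\|z\|_{L_6}\le C(\|\zeta\|_V+|A|)\le C\CE^{1/4}$.
Hence
\[
	|(z,\pd_{\xi_j}B)|\le C\|z\|_{L_{9/4}}\le C\|z\|^{5/6}\|z\|_{L_6}^{1/6}\le C\CE^{1/24},
\]
which proves \eqref{cross}.

Finally, \eqref{hardy} gives $\|z\|_{L_2(|x|<2R)}\le CR\|\zeta\|_V+CR^{1/2}|A|$.
Applying \eqref{A} with $2R$ in place of $R$, we obtain \eqref{poincare}.
\qed

\section{Weighted estimates}\label{sec:weight}
We now apply Theorem \ref{thm:ineq} along the flow.

\begin{thm}\label{thm:weight}
Let $\gamma>0$.
There are $\delta,C>0$ and $\sigma\in(0,\theta]$ with the following property.
Let $v$ be a solution given by Lemma \ref{lem:local}, and let $1<T\le T_*$.
Assume that \eqref{small} holds on $[1,T)$ and that $\|\jx^\gamma v(1)\|\le1$.
Then, for $1\le t<T$,
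\begin{equation}\label{west}
	\CE(t)\le C\|v(1)\|_{H^1}^{2\theta}\,t^{-1-2\sigma},\qquad
	\int_t^T\|\pd_tv(\tau)\|\,d\tau\le C\|v(1)\|_{H^1}^\theta\,t^{-\sigma}.
\end{equation}
\end{thm}

The regularity in Lemma \ref{lem:local} justifies the identities
\begin{equation}\label{diss}
	\|\pd_tv\|=\CD,\qquad\CE'=-\CD^2.
\end{equation}
If $\CE$ vanishes at some time, it vanishes from then on, and $v$ is stationary.
Replacing $T$ by the first such time, we may assume that $\CE>0$ on $[1,T)$.

\subsection{The Lyapunov functional}
\begin{lem}\label{lem:lyap}
There is $\Lambda>0$ such that $\CH=\|z\|^2+\Lambda\CE^{2\theta}$ satisfies
\begin{equation}\label{lyap}
	\CH'\le-c\,\CE,\qquad\CH(1)\le C\|v(1)\|_{H^1}^{4\theta},\qquad
	\CE(t)\le Ct^{-1}\CH(\max\{1,t/2\}).
\end{equation}
\end{lem}
\begin{proof}
We have $\pd_tz=-\CM(u)-\sum_j\xi_j'\,\pd_{\xi_j}B$ and $|\xi'|=|\ell(\pd_tv)|\le C\CD$.
By \eqref{main ineq}, \eqref{cross}, and Young's inequality,
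\[
	\frac d{dt}\|z\|^2\le-2c\,\CE+C\CE^\theta\CD\le-c\,\CE+C'\CE^{2\theta-1}\CD^2.
\]
By \eqref{diss}, the last term equals $-\Lambda(\CE^{2\theta})'$ with $\Lambda=C'/(2\theta)$.
This proves the first estimate.
The second follows from \eqref{sizes} and Theorem \ref{thm:ineq}.
For $t\ge2$, the monotonicity of $\CE$ gives
\[
	\frac t2\,\CE(t)\le\int_{t/2}^t\CE\,d\tau\le C\CH(t/2).
\]
For $1\le t\le2$, we use $\CE(t)\le\CE(1)^{2\theta}\le C\CH(1)$.
\end{proof}

\subsection{Estimates of the tail}
\begin{lem}\label{lem:tail}
If $\delta$ is small, then for $R\ge2R_2$ and $1\le t<T$,
\[
	\|z(t)\|_{L_2(|x|>2R)}^2\le CR^{-2\gamma}+CR^{-1/2}(1+tR^{-2})+CR^{-2}\int_1^t\CH\,d\tau.
\]
\end{lem}
\begin{proof}
Taylor's formula at $u_*$, \eqref{D2}, \eqref{D3}, and Young's inequality give
\[
	g(x,v)\cdot v\ge Mv_\sN\cdot v_\sN-C\jx^{-1}[v]|v|-C[v]|v|^2-C|v|^4\ge-C\jx^{-2}|v|^2-C|v|^4.
\]
Multiplying \eqref{eq:v} by $\eta_R^2v$, we obtain
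\begin{align*}
	\frac12\frac d{dt}\|\eta_Rv\|^2+\|\nabla(\eta_Rv)\|^2
	&=\big\||\nabla\eta_R|v\big\|^2-\int_\Omega\eta_R^2\,g(x,v)\cdot v\,dx\\
	&\le CR^{-2}\|v\|_{L_2(|x|>R)}^2+C\|v\|_{L_3}^2\|\eta_Rv\|_{L_6}^2.
\end{align*}
The last term is at most $C\delta^2\|\nabla(\eta_Rv)\|^2$ and is absorbed by the left-hand side.
Now $v=z+B(\xi)$ and $\|B(\xi)\|_{L_2(|x|>R)}^2\le CR^{-1/2}$.
Hence
\[
	\frac d{dt}\|\eta_Rv\|^2\le CR^{-2}(\CH+R^{-1/2}).
\]
Integrate this from $1$ to $t$, and use $\|\eta_Rv(1)\|\le R^{-\gamma}$ and $z=v-B(\xi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weight}}
Let $K\ge2R_2$, and take $R=K\sqrt t$ in \eqref{poincare} and Lemma \ref{lem:tail}.
By \eqref{lyap}, we have $\CE\le-C\CH'$ and $\CE^{2\theta}\le Ct^{-2\theta}$.
Putting $\alpha_0=\min\{\gamma,2\theta\}<1/4$, we obtain
\begin{equation}\label{split}
	\CH(t)\le-C_1K^2\,t\,\CH'(t)+\frac{C_1}{K^2t}\int_1^t\CH\,d\tau+C_1t^{-\alpha_0},
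\end{equation}
where $C_1$ does not depend on $K$.
Let $0<\alpha\le\alpha_0/2$ and $1<t_1<T$, and set $I=\int_1^{t_1}t^{\alpha-1}\CH\,dt$.
Integration by parts and Fubini's theorem give
\[
	-\int_1^{t_1}t^\alpha\CH'\,dt=\CH(1)-t_1^\alpha\CH(t_1)+\alpha I,\qquad
	\int_1^{t_1}t^{\alpha-2}\int_1^t\CH\,d\tau\,dt\le\frac I{1-\alpha}\le2I.
\]
Multiplying \eqref{split} by $t^{\alpha-1}$ and integrating, we therefore have
\[
	C_1K^2t_1^\alpha\CH(t_1)+I\le C_1K^2\CH(1)+\big(C_1K^2\alpha+2C_1K^{-2}\big)I+2C_1/\alpha_0.
\]
First fix $K$ so that $2C_1K^{-2}\le1/2$, and then fix $\alpha$ so that $C_1K^2\alpha\le1/2$.
The term containing $I$ is absorbed, and $\CH(t)\le Ct^{-\alpha}$ follows.
Since also $\CH(t)\le\CH(1)$, the geometric mean of the two bounds gives
\[
	\CH(t)\le C\|v(1)\|_{H^1}^{2\theta}\,t^{-\alpha/2}.
\]
Together with \eqref{lyap}, this proves the first estimate in \eqref{west} with $\sigma=\alpha/4\le\theta$.
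By \eqref{diss} and the Cauchy--Schwarz inequality,
\[
	\int_t^{\min\{2t,T\}}\|\pd_tv\|\,d\tau\le(t\,\CE(t))^{1/2}\le C\|v(1)\|_{H^1}^\theta\,t^{-\sigma}.
\]
Summing over dyadic intervals, we obtain the second estimate.
\qed

\section{Global existence and convergence}\label{sec:global}
We prove Theorem \ref{thm:main}.
Let $\delta$ and $\sigma$ be as in Theorem \ref{thm:weight}, and let $v$ be the maximal solution of \eqref{eq:v} with $v(0)=u_0-u_*$.
If $\ve_0$ is small, Lemma \ref{lem:local} gives $T_*>1$ and
\begin{equation}\label{start}
	\sup_{0\le t\le1}\|v(t)\|_{L_2\cap L_\infty}+\|v(1)\|_{H^1}+\|\jx^\gamma v(1)\|\le C\CI\le\delta/2.
\end{equation}
Let $T$ be the supremum of the times $t_1<T_*$ such that \eqref{small} holds on $[1,t_1]$.
Since $v$ is continuous with values in $H^2\subset L_\infty$ for $t>0$, we have $T>1$.
By \eqref{start} and Theorem \ref{thm:weight},
\[
	\|v(t)\|\le C\CI+\int_1^T\|\pd_tv\|\,d\tau\le C\CI^\theta\qquad(0\le t<T).
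\]
Applying \eqref{smooth} to $v$ and the zero solution, we obtain
\begin{equation}\label{boot}
	\|v(t)\|_{H^1\cap L_\infty}\le C\CI^\theta\qquad(1\le t<T).
\end{equation}
Choose $\ve_0$ so small that the right-hand side is at most $\delta/2$.
Then $T=T_*$ by continuity, and $T_*=\infty$ because $v$ is bounded.
Since $\sigma\le\theta$, this proves \eqref{stab}.
Theorem \ref{thm:weight} also gives \eqref{erate} and the bound for the integral in \eqref{rate}.

For $2\le t\le t'$, apply \eqref{smooth} to $v$ and its time translate.
Then
\[
	\|v(t)-v(t')\|_{H^1\cap L_\infty}\le C\|v(t-1)-v(t'-1)\|\le C\CI^\theta t^{-\sigma}.
\]
Hence $v(t)$ converges to some $v_\infty$ in $H^1_0\cap L_\infty$.
Letting $t'\to\infty$, and using \eqref{boot} for $1\le t\le2$, we obtain \eqref{rate} with $u_\infty=u_*+v_\infty$.

It remains to identify the limit.
Since $\liminf_{t\to\infty}\|\CM(u(t))\|=0$, we have $\CM(u_\infty)=0$.
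By elliptic regularity, $u_\infty$ is smooth and $v_\infty\in H^2$, so $u_\infty$ tends to zero at infinity.
The map $w\mapsto E(u_*+w)$ is continuous on $\{w\in H^1_0\mid\|w\|_{L_\infty}\le1\}$ with respect to the $H^1$-norm.
Thus \eqref{erate} gives $E(u_\infty)=E(u_*)$.
Finally, let $\vp$ be as in Definition \ref{def:min}, with $r_0$ replaced by $\min\{r_0,1\}/2$.
If $\ve_0$ is small, then $(1-\eta_R)v_\infty+\vp$ is admissible for $u_*$.
Letting $R\to\infty$, we obtain $E(u_\infty+\vp)\ge E(u_*)=E(u_\infty)$.
Thus $u_\infty$ is a local minimizer, and Theorem \ref{thm:main} is proved.
\qed

\section{Optimality of the decay assumption}\label{sec:sharp}
We prove Theorem \ref{thm:sharp}.
Choose smooth positive radial functions $\vp_1$ and $\vp_2$ such that
\[
	\vp_1=\vp_2=1\quad\text{for }|x|\le1,\qquad
	\vp_1=\frac1{|x|},\quad\vp_2=\frac{e^{-|x|}}{|x|}\quad\text{for }|x|\ge2.
\]
Then $c_1=\Delta\vp_1/\vp_1$ and $c_2=\Delta\vp_2/\vp_2-1$ have compact support.
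Let $b\not\equiv0$ be a smooth nonnegative radial function supported in $\{|x|<1\}$, and set
\[
	f(x,u)=\frac12u_2^2+\frac12\big(c_1u_1^2+c_2u_2^2+b\,u_1^4u_2^2\big),\qquad u_*=(0,\vp_2).
\]
Assumptions (A1) and (A2) hold with $W=u_2^2/2$.
Write $u_i=\vp_iy_i$.
If $u-u_*$ has compact support, integration by parts gives
\[
	E(u)=\frac12\int_{\R^3}\big(\vp_1^2|\nabla y_1|^2+\vp_2^2|\nabla y_2|^2+b\,y_1^4y_2^2\big)\,dx\ge0=E(u_*).
\]
Thus $u_*$ is a local minimizer.
With $L_iy=\vp_i^{-2}\operatorname{div}(\vp_i^2\nabla y)$, problem \eqref{flow} becomes
\[
	\pd_ty_1=L_1y_1-2b\,y_1^3y_2^2,\qquad\pd_ty_2=L_2y_2-b\,y_1^4y_2.
\]
Let $u_0=(\ve\jx^{-3/2},\vp_2)$.
Applying the maximum principle to each equation for $u_i$, we obtain $0\le u_1\le C\ve\vp_1$ and $0\le u_2\le\vp_2$.
Hence the solution is global and bounded, and
\begin{equation}\label{super}
	\pd_ty_1-L_1y_1+2b\,y_1^3\ge0,\qquad y_1(x,0)\ge c\,\ve\jx^{-1/2}.
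\end{equation}

We next construct a subsolution.
Let $\varrho$ be the radial solution of $L_1\varrho=b$ with $\varrho(0)=0$, that is,
\[
	\varrho'(r)=(r\vp_1(r))^{-2}\int_0^rb(\tau)\tau^2\,d\tau.
\]
The function $\varrho'$ is nonnegative and bounded, and it is a positive constant for $r\ge2$.
Put $\nu=\sup|\varrho'|^2$.
For $0<\lambda\le1/2$ and large $R$, define
\[
	\underline y=\lambda R^{-1/2}e^{-\nu t/R^2}\cos\Big(\frac\varrho R-\frac\pi4\Big)
	\qquad\text{on }U_R=\{x\mid\varrho(|x|)<3\pi R/4\}.
\]
The set $U_R$ is a ball of radius comparable to $R$.
The function $\underline y$ is positive in $U_R$ and vanishes on $\pd U_R$.
For large $R$, we have $\sin(\varrho/R-\pi/4)\le-1/2$ on the support of $b$.
Therefore
\[
	\pd_t\underline y-L_1\underline y\le-\frac\lambda2R^{-3/2}e^{-\nu t/R^2}b\le-2b\,\underline y^3.
\]
By \eqref{super}, we may choose $\lambda>0$, depending on $\ve$ but not on $R$, so that $\underline y\le y_1$ in $U_R$ at $t=0$.
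The comparison principle gives $y_1\ge\underline y$ in $U_R$ for all $t>0$.
Taking $R=\sqrt t$, we find $c_\ve>0$ such that
\begin{equation}\label{lower}
	u_1(x,t)\ge c_\ve t^{-1/4}\qquad\text{for $|x|\le1$ and large $t$}.
\end{equation}

Finally, multiply the equation for $u_2$ by $\vp_2$ and integrate.
Since $(-\Delta+1+c_2)\vp_2=0$ and $\vp_2$ decays exponentially,
\[
	\frac d{dt}\int_{\R^3}u_2\vp_2\,dx=-\int_{\R^3}b\,u_1^4u_2\,dx.
\]
The integral $\int u_2\vp_2\,dx$ is nonnegative, so the right-hand side is integrable in time.
By \eqref{lower},
\[
	\int_1^\infty\frac1t\int_{\R^3}b\,u_2\,dx\,dt<\infty,
	\qquad\text{and hence}\qquad\liminf_{t\to\infty}\int_{\R^3}b\,u_2\,dx=0.
\]
Since $\vp_2=1$ on the support of $b$, it follows that $\limsup_{t\to\infty}\sup_{|x|\le1}|u_2-\vp_2|\ge1$.
This proves Theorem \ref{thm:sharp}.
\qed

\end{document}
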